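\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newtheorem{introtheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Qbar}{\overline{\mathbb{Q}}_p}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Aff}{\mathbb{A}^1}
\newcommand{\U}{\mathbb{U}}
\newcommand{\AAA}{\mathbf{A}}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\bb}{\mathfrak{b}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\PP}{\mathfrak{P}}
\newcommand{\mm}{\mathfrak{m}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Sel}{Sel}

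\title[Coleman families and the generic $\lambda$-invariant]{Zariski density of Coleman families and the generic Iwasawa $\lambda$-invariant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a single Coleman family of positive slope is Zariski dense, up to twist, in an irreducible component of the Galois deformation space. When the $\mu$-invariant vanishes, we deduce that all such families on a component have the same generic $\lambda$-invariant of the dual fine Selmer group. This value is the smallest one taken by a newform of level prime to $p$ on the component. The result strengthens a theorem of Nuccio, Ochiai and Ray, which compares forms inside one family. We also remove their hypothesis on the residual representation, give a version for non-zero $\mu$, and show that exceptional weights do occur.
\end{abstract}

\maketitle

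\section{Introduction}

Fix an odd prime $p$ and a positive integer $N$ not divisible by $p$. Let $S$ consist of $\infty$ and the primes dividing $Np$, and let $G_S$ be the Galois group of the maximal extension of $\Q$ unramified outside $S$.

A Hida family is an algebraic object: it defines a closed subscheme of a Galois deformation space. A Coleman family \cite{Col} is only an analytic disc in that space. The infinite fern of Gouv\^ea and Mazur \cite{GM} uses infinitely many such discs to fill a component in the Zariski topology. We show that one disc of positive slope is enough, and we apply this to Iwasawa theory.

Fix a semisimple modular representation $\bar\rho$ of $G_S$ over a finite field. Let $R$ be the universal ring of two-dimensional pseudo-characters lifting $\bar\rho$, with the determinant normalized as in Section~\ref{sec:prelim} so as to remove cyclotomic twists. Each eigenform $g$ with residual representation $\bar\rho$ determines a prime $\pp_g$ of $R$. We say that $g$ \emph{lies on} a prime $\bb$ if $\bb\subset\pp_g$. A \emph{branch} is a minimal prime of $R$ on which some form without complex multiplication lies. Let $\AAA$ be the base ring of the formal model of a Coleman family constructed by Nuccio, Ochiai and Ray \cite{NOR}.

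\begin{introtheorem}\label{thm:density}
Let $h>0$ and let $\PP$ be an ideal of $R$ with $\dim R/\PP\le 2$. Only finitely many eigenforms $g$ of level $\Gamma_1(Np)$, of any weight and of slope in $(0,h]$, satisfy $\PP\subset\pp_g$. For a Coleman family of positive slope, the kernel of $R\to\AAA$ is a branch $\bb$, and $\dim R/\bb=3$.
\end{introtheorem}

We show that a component of the eigencurve which maps to an algebraic curve in the deformation space has finite degree over the weight space. It is then ordinary by theorems of Hattori--Newton \cite{HN} and Diao--Yao \cite{DY}. Our use of Fredholm hypersurfaces is modelled on \cite{HN}. The earlier result closest in spirit is that of Calegari and Sardari \cite{CS}, who bound the number of eigenforms with $a_p=0$ by showing that another locus defined by $p$-adic Hodge theory is not algebraic.

We turn to Iwasawa invariants. Write $\Gal(\Q(\mu_{p^\infty})/\Q)=\Delta\times\Gamma$ with $\Gamma=1+p\Z_p$, and fix a character $\eta$ of $\Delta$. Let $Y(g)$ be the $\eta$-component of the dual fine Selmer group of $g$ over $\Q(\mu_{p^\infty})$. It is a torsion Iwasawa module \cite[Theorem~12.4]{Kato}. We write $\mu(g)$ for the valuation of the content of its characteristic series, with $v_p(p)=1$, and $\lambda(g)$ for the Weierstrass degree of that series.

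Emerton, Pollack and Weston \cite{EPW} studied the invariants of ordinary Selmer groups in Hida families, and Jha and Sujatha \cite{JS} did the same for fine Selmer groups. For a Coleman family $(f_k)_{k\in Z}$, Nuccio, Ochiai and Ray \cite[Theorem~2]{NOR} assume that $\bar\rho|_{G_{\Q_p}}$ is irreducible. They prove that $\mu(f_k)$ vanishes for one $k$ if and only if it vanishes for all, and that $\lambda(f_k)$ is then constant outside a finite set. The constant is not identified there, and different families are not compared. Our main result does both, with no hypothesis on the shape of $\bar\rho$.

\begin{introtheorem}\label{thm:main}
Suppose that $\mu(g)=0$ for one eigenform $g$ with residual representation $\bar\rho$; this is automatic if $\bar\rho$ is reducible. Then $\mu(g)=0$ for all of them, and each branch $\bb$ carries an integer $\lambda(\bb)$ with the following properties.
\begin{enumerate}
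\item We have $\lambda(g)\ge\lambda(\bb)$ for every eigenform $g$ on $\bb$, except possibly those of weight two that are special at $p$.
\item For each $h>0$, we have $\lambda(g)=\lambda(\bb)$ for all but finitely many eigenforms $g$ on $\bb$ of level $\Gamma_1(Np)$, of any weight and of slope in $(0,h]$.
\end{enumerate}
In particular, $\lambda(f_k)=\lambda(\bb)$ for all but finitely many $k$ in every Coleman family of positive slope on $\bb$.
\end{introtheorem}

Thus the generic value depends neither on the slope nor on the family. Suppose that a single form on $\bb$, not excluded in (1), has finite fine Selmer group. Then so do almost all members of every family of positive slope on $\bb$. That form may be ordinary, or of infinite slope, and it need not belong to any of these families.

The next result has no hypothesis at all. In it, $z_k$ is the coordinate of the weight $k$ on the open unit disc attached to $\AAA$.

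\begin{introtheorem}\label{thm:local}
Let $(f_k)_{k\in Z}$ be any Coleman family and let $k'\in Z$. On the set of $k\in Z$ with $v_p(z_k-z_{k'})>\mu(f_{k'})$, the invariant $\mu(f_k)$ is constant, and $\lambda(f_k)$ is constant outside a finite subset.
\end{introtheorem}

When $\mu(f_{k'})=0$ this set is all of $Z$, so Theorem~\ref{thm:local} contains \cite[Theorem~2]{NOR}. Comparisons of fine Selmer groups under a sufficiently deep congruence were made earlier by Kleine and M\"uller \cite{KM}.

In \cite{EPW} the $\lambda$-invariant is constant on a branch without exception. The analogous statement for fine Selmer groups is false, even under the hypotheses of \cite{NOR}.

\begin{introtheorem}\label{thm:example}
Let $p=3$ and $\eta=1$. Let $(f_k)$ be a Coleman family of slope $1/2$ through the elliptic curve $y^2=x^3-34^2x$. Then $\bar\rho|_{G_{\Q_3}}$ is irreducible, $\mu(f_k)=0$ for all $k$, and $\lambda(f_2)=1$. However, $Y(f_k)$ is finite for all but finitely many $k$.
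\end{introtheorem}

Two natural statements are not proved here. One is that $\mu$ always vanishes, which is the modular form of Conjecture~A of Coates and Sujatha \cite{CoSu}. For a given elliptic curve over $\Q$ and $\eta=1$, it is obtained at all but finitely many primes in the recent preprint \cite{G26}. The other is that $\lambda(\bb)$ is always zero. Theorem~\ref{thm:main} reduces this, on a given branch, to finding one suitable form.

Section~\ref{sec:prelim} collects the facts we need on $R$ and on the eigencurve. Theorem~\ref{thm:density} is proved in Section~\ref{sec:density}. Section~\ref{sec:selmer} studies fine Selmer groups over deformation rings, and Section~\ref{sec:variation} deduces Theorems~\ref{thm:main} and~\ref{thm:local}. Section~\ref{sec:example} treats the example.

\section{Preliminaries on deformation rings and the eigencurve}\label{sec:prelim}

Let $\K/\Q_p$ be a finite extension, with ring of integers $\OO$, uniformizer $\varpi$ and residue field $\F$, large enough that $\bar\rho$ is defined over $\F$. An \emph{eigenform} is a normalized cuspidal Hecke eigenform $g$ of weight $k\ge2$ and level $\Gamma_1(Np^m)$ for some $m$, with residual representation $\bar\rho$. Its representation $\rho_g$ on a space $V_g$ is irreducible, and arithmetic Frobenius at $\ell\notin S$ has trace $a_\ell(g)$. We use the following theorem of Deligne, Carayol and Saito (see \cite{Car,Sai}).
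\begin{itemize}
\item[(P)] At every prime, the Weil--Deligne representation of $\rho_g$ has Frobenius weights $k-1,k-1$ if its monodromy is zero, and $k-2,k$ otherwise. In the second case $g$ is called \emph{special} at that prime.
\end{itemize}

We view $\Gamma$ as a direct factor of $G_S^{\mathrm{ab}}=\prod_{\ell\mid Np}\Z_\ell^\times$. If $t$ is a two-dimensional pseudo-character of $G_S$, put $\vartheta(\gamma)=(\det t)(\gamma^{1/2})$ for $\gamma\in\Gamma$. The \emph{normalization} $t^0=\vartheta^{-1}t$ has determinant trivial on $\Gamma$. Let $R$ be the universal ring for continuous normalized pseudo-characters lifting $\tr\bar\rho$. It is a complete noetherian local $\OO$-algebra \cite[Proposition~3.7]{Che}. The normalization of $\tr\rho_g$ gives a homomorphism $R\to\Qbar$, whose kernel is $\pp_g$.

By \cite[Theorem~3.2 and Proposition~4.2]{NOR}, a Coleman family of slope $\alpha$ provides:
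\begin{itemize}
\item an infinite set $Z$ of integers and, for $k\in Z$, an eigenform $f_k$ of weight $k$, level $\Gamma_1(Np)$ and slope $\alpha$;
\item a continuous pseudo-character with values in $\AAA=\OO[[z]]$, which specializes to $\tr\rho_{f_k}$ at $z_k=(k-k_0)/e_0\in\varpi\OO$.
\end{itemize}
Here $k_0$ is the centre of the family and $|e_0|$ is its radius. Normalizing the pseudo-character gives the map $R\to\AAA$.

In the next lemma, and in Section~\ref{sec:selmer}, $A$ is a complete noetherian local $\OO$-domain of characteristic zero with residue field $\F$ and maximal ideal $\mm$. It carries a continuous pseudo-character $t$ lifting $\tr\bar\rho$. For a continuous $x\colon A\to\Qbar$, let $\rho_x$ be the semisimple representation with trace $x\circ t$. We assume that some $\rho_x$ is irreducible. The construction is due to Wiles \cite[Lemma~2.2.3]{Wil}.

\begin{lemma}\label{lem:lattice}
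There is a finitely generated torsion-free $A$-module $\U$ of rank two, with a continuous action of $G_S$, such that:
\begin{enumerate}
\item $\U\otimes_{A,x}\Qbar\cong\rho_x^*$ whenever $\rho_x$ is irreducible;
\item every Jordan--H\"older factor of $\U/\mm\U$ occurs in $\bar\rho^*$;
\item $\U$ is free if $\bar\rho$ is irreducible.
\end{enumerate}
\end{lemma}

\begin{proof}
The pseudo-character $\sigma\mapsto t(\sigma^{-1})$ is odd. By \emph{loc.\ cit.}\ it is the trace of a representation $\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ over $\operatorname{Frac}A$ in which a complex conjugation is diagonal, and in which $a$, $c$, $d$ and $(\sigma,\tau)\mapsto b(\sigma)c(\tau)$ are continuous with values in $A$. Let $C$ be the ideal generated by the values of $c$. Then $\U=A\oplus C$ is stable under $G_S$, and the action is continuous.

If $t$ is irreducible modulo a prime $\mathfrak q$, some $b(\sigma)c(\tau)$ lies outside $\mathfrak q$. Then $c(\tau)$ generates $C_{\mathfrak q}$, so $\U_{\mathfrak q}$ is free. This proves (1) and (3), and (2) when $\bar\rho$ is irreducible. If $\bar\rho$ is reducible, all the $b(\sigma)c(\tau)$ lie in $\mm$. Then $C/\mm C$ is a submodule of $\U/\mm\U$ on which $G_S$ acts through $d$, and $G_S$ acts on the quotient through $a$.
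\end{proof}

\begin{lemma}\label{lem:tangent}
Suppose that $g$ has no complex multiplication by a subfield of $\Q(\mu_{p^\infty})$. Then $R_{\pp_g}$ has embedding dimension at most $2$. Consequently $\dim R/\bb\le3$ for every branch $\bb$.
\end{lemma}

\begin{proof}
Put $W=\ad^0\rho_g$. Since $\rho_g$ is irreducible, the tangent space is $H^1(G_S,W)$ \cite[Theorem~2.22 and Proposition~4.1]{Che}. Newton and Thorne \cite[Theorem~5.4]{NT} prove, under our hypothesis on $g$, that $H^1_f(\Q,W)=0$. So the tangent space injects into $\bigoplus_{v\in S}H^1(\Q_v,W)/H^1_f(\Q_v,W)$.

By (P) we have $H^0(\Q_v,W(1))=0$, so $H^2(\Q_v,W)=0$, for each finite $v$. The local Euler characteristic formula shows that the summands with $v\neq p$ vanish. With $h^0=\dim H^0(\Q_p,W)$, the summand at $p$ has dimension $(3+h^0)-(1+h^0)=2$. Finally, $R/\bb$ is catenary and $\dim R/\pp_g=1$, which gives the last assertion.
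\end{proof}

Let $\mathcal E$ be the reduced eigencurve of tame level $N$ over $\K$. Let $\CC$ be an irreducible component, with its reduced structure, containing an eigenform. Points are taken with values in $\Qbar$, and $\D$ is the open unit disc. If $\kappa$ denotes the weight character, define functions on $\CC$ by
\[
w=\kappa(1+p)-1,\qquad k=\frac{\log(1+w)}{\log(1+p)},\qquad X=a_p^{-1}.
\]
A \emph{Fredholm series} over a disc is a power series in $X$, entire in $X$ and with constant term $1$, whose coefficients are analytic functions on the disc. We need the following facts; see \cite{CM} and \cite[\S3]{HN} for the first two and \cite[Theorem~6.3]{Kis} for the crystalline period.
\begin{itemize}
\item[(E1)] The space $\CC$ has pure dimension one. The map $(w,X)\colon\CC\to\D\times\Aff$ is finite, and its image is the zero locus of a Fredholm series.
\item[(E2)] There is a continuous pseudo-character on $\CC$ lifting $\tr\bar\rho$. Its specialization $\rho_x$ is irreducible outside a discrete set, and $\det\rho_x(\gamma)=\kappa_x(\gamma)\gamma^{-1}$ for $\gamma\in\Gamma$.
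\item[(E3)] If $\rho_x$ is irreducible, its Sen weights are $0$ and $k(x)-1$, and $D_{\mathrm{cris}}(\rho_x^*)$ contains an eigenvector of $\varphi$ with eigenvalue $a_p(x)$.
\end{itemize}
By (E1), $w$ is not constant and discrete subsets of $\CC$ are countable. By (E2) we obtain a map from $R$ to the ring of analytic functions on $\CC$. Its kernel $\PP_\CC$ is a prime ideal not containing $p$.

\begin{lemma}\label{lem:fredholm}
\begin{enumerate}
\item Let $B$ be a closed disc of radius in $|\K^\times|$. A closed analytic subset of $B\times\Aff$ of pure dimension one that misses $X=0$ is the zero locus of a Fredholm series.
\item Let $P$ be a Fredholm series over a disc, and let $b$ be a point at which no non-zero coefficient of $P$ vanishes. Then $P(b,X)$ has a zero unless $P=1$, and has infinitely many zeros unless $P$ is a polynomial in $X$.
\end{enumerate}
\end{lemma}

\begin{proof}
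Tate algebras are factorial. So on $B_n=B\times\{|X|\le p^n\}$ the subset has a reduced equation $P_n$. Its restriction to $X=0$ is a unit, so we may assume that this restriction is $1$. The unit $P_{n+1}/P_n$ of $B_n$ then has supremum norm $1$, and $|P_{n+1}/P_n-1|\le p^{m-n}$ on $B_m$ for $m\le n$. Hence $(P_n)$ converges to a Fredholm series that differs from $P_m$ by a unit on $B_m$. Part (2) is read off the Newton polygon.
\end{proof}

\begin{theorem}[Hattori--Newton, Diao--Yao]\label{thm:halo}
Suppose that $a_p$ takes only finitely many values on each fibre of $w\colon\CC\to\D$, with at most countably many exceptional fibres. Then $|a_p|=1$ on $\CC$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:fredholm}(2), the Fredholm series in (E1) is a polynomial. Thus $\CC$, and hence its image in the eigencurve over $\Q_p$, has finite degree in the sense of \cite{HN}. By \cite[Theorem~1.1]{HN}, a component of finite degree is finite over the weight space. By \cite[Corollary~1.4]{DY}, a component that is finite over the weight space is ordinary.
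\end{proof}

The last step is Chenevier's consequence of the halo conjecture. For definite quaternion algebras it is \cite[Proposition~3.24]{LWX}; the preprint \cite{DY} proves it for every tame level.

\section{Zariski density of Coleman families}\label{sec:density}

\begin{proposition}\label{prop:curve}
If $\dim R/\PP_\CC\le2$, then $|a_p|=1$ on $\CC$.
\end{proposition}

\begin{proof}
Put $A=R/\PP_\CC$. As $\dim A/\varpi A\le1$, there is $u\in\mm$ with $A/(\varpi,u)$ finite. Then $A$ is finite over $\OO[[u]]$, and $u$ defines a morphism $\CC\to\D$. Call a point $x$ of $\CC$ \emph{good} if $\rho_x$ is irreducible and $k(x)\notin\Z$. All but countably many points are good.

\smallskip
\emph{Step 1. The pair $(w,a_p)$ takes finitely many values on the good points of each fibre of $u$.}
Since $A$ is finite over $\OO[[u]]$, only finitely many normalized representations $\rho_x^0=\rho_x\otimes\vartheta_x^{-1}$ occur in a fibre. The Sen weights of $\rho_x^0$ are $\pm(k(x)-1)/2$, so each $\rho^0_x$ allows at most two values of $k(x)$.

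Let $x,x'$ be good, with $\rho_x^0\cong\rho_{x'}^0$ and $k(x)=k(x')$. Then $\rho_{x'}\cong\rho_x\otimes\theta$, where $\theta=\vartheta_{x'}/\vartheta_x$ has Sen weight zero. So $\theta$ is a character of $\Gal(L/\Q_p)$ for some $L=\Q_p(\mu_{p^n})$. As $k(x)\notin\Z$, the representation $\rho_x^*|_{G_L}$ is not Hodge--Tate, and its module $D_{\mathrm{cris}}$ has dimension at most one over the coefficient field. By (E3), this module contains a line on which $\Gal(L/\Q_p)$ acts trivially and $\varphi=a_p(x)$. It also contains a line on which the group acts by $\theta$ and $\varphi=a_p(x')$. Hence $\theta=1$ and $a_p(x)=a_p(x')$. The equality $\theta=1$ gives $w(x)=w(x')$.

Since $w$ takes uncountably many values, so does $u$. In particular $\OO[[u]]\to A$ is injective.

\smallskip
\emph{Step 2. There is a monic polynomial $\mathcal S(u,\cdot)$, with coefficients analytic on $\D$, such that $\mathcal S(u,\log(1+w))=0$ on $\CC$.}
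Let $\U$ be given by Lemma~\ref{lem:lattice}. It is torsion-free over $\OO[[u]]$. Its double dual over this ring is free and agrees with $\U$ after inverting $p$. So it is a family of representations over $\D$, and it has a monic Sen polynomial with analytic coefficients \cite{Sen}. For good $x$, the dual of $\rho_x^0$ is a quotient of the fibre at $u(x)$. Thus $(k(x)-1)/2$ is a root of the Sen polynomial at $u(x)$. Good points are Zariski dense, and an affine change of variable gives $\mathcal S$.

\smallskip
\emph{Step 3. Let $\D_r\subset\D$ be the closed disc of radius $r\in p^{\Q}$, $r<1$. Then $u$ is a finite morphism over the complement of a finite subset of $\D_r$.}
For this step we may enlarge $\K$ so that $r\in|\K^\times|$. Let $\mathcal Y\subset\D_r\times\D$ be defined by $\mathcal S(u,\log(1+w))=0$. As $\mathcal S$ is monic, $\xi=\log(1+w)$ is bounded on $\mathcal Y$. For $m$ large, $\exp(p^m\xi)$ therefore converges on $\mathcal Y$, and $(1+w)^{p^m}\exp(-p^m\xi)$ takes its values in $\mu_{p^\infty}$. Sorting by the order $p^j$ of this root of unity writes $\mathcal Y$ as an admissible disjoint union of spaces $\mathcal Y_j$. Each $\mathcal Y_j$ is finite over $\D_r$, because it is obtained by solving one monic equation for $\xi$ and then one for $w$.

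By (E1), the map $(u,w,X)\colon u^{-1}(\D_r)\to\mathcal Y\times\Aff$ is finite. Hence $u^{-1}(\D_r)=\bigsqcup_j\CC_j$, where each map
\[
(u,X)\colon\CC_j\longrightarrow\D_r\times\Aff
\]
is finite. By Lemma~\ref{lem:fredholm}(1), the image of $\CC_j$ is the zero locus of a Fredholm series $P_j$, with $P_j=1$ if $\CC_j$ is empty.

Choose $u_0\in\D_r$ that is not a zero of any non-zero coefficient of any $P_j$, and that is not the image of a point which fails to be good. Only countably many values are excluded. By Step~1, the pair $(w,X)$ takes finitely many values above $u_0$. By Lemma~\ref{lem:fredholm}(2), every $P_j$ is then a polynomial, and $P_j=1$ for all but finitely many $j$. So $u$ is finite away from the zeros of the finitely many leading coefficients.

\smallskip
\emph{Step 4. There is a monic polynomial $Q\in\OO[[u]][W]$ with $Q(u,w)=0$ on $\CC$.}
A finite map from a reduced space of pure dimension one to a smooth curve is flat. So $w$ has a characteristic polynomial over the complement of a finite set in $\D_r$. Its coefficients are bounded by $1$, because $|w|<1$, so they extend analytically to $\D_r$. These polynomials are compatible as $r$ grows. They glue to a polynomial $Q$ whose coefficients are analytic on $\D$ and bounded by $1$, that is, belong to $\OO[[u]]$. By the Cayley--Hamilton theorem, $Q(u,w)$ vanishes outside a discrete subset of $\CC$, and hence everywhere.

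\smallskip
\emph{Step 5. Conclusion.}
Let $w_0\in\D$ be such that $Q(0,w_0)\ne0$ and all points above $w_0$ are good. This excludes countably many $w_0$. The series $Q(u,w_0)$ is non-zero and has bounded coefficients in a finite extension of $\K$, so it has finitely many zeros in $\D$. Thus $u$ takes finitely many values on the fibre above $w_0$. By Step~1 so does $a_p$, and Theorem~\ref{thm:halo} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:density}]
We may assume that $h$ is an integer. The forms in question define distinct points of the affinoid subdomain $\{|w|\le|p|,\ |X|\le p^h\}$ of $\mathcal E$, which meets only finitely many irreducible components. Suppose there are infinitely many forms. Then infinitely many lie on one component $\CC$. A non-zero function on $\CC$ has finitely many zeros in an affinoid, so $\PP\subset\PP_\CC$. By Proposition~\ref{prop:curve}, all slopes on $\CC$ are zero, a contradiction.

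Now let $\PP$ be the kernel of $R\to\AAA$ for a family of slope $\alpha>0$. It is a prime contained in every $\pp_{f_k}$, so $\dim R/\PP\ge3$ by the first part. A form of weight $k$ and finite slope with complex multiplication has slope $0$, $(k-1)/2$ or $k-1$. So $f_k$ has no complex multiplication for $k>2\alpha+1$, and any minimal prime $\bb\subset\PP$ is a branch. Lemma~\ref{lem:tangent} gives $\dim R/\bb\le 3$. Hence $\PP=\bb$, and the dimension is $3$.
\end{proof}

\begin{lemma}\label{lem:unique}
Let $\bb$ be the branch of a Coleman family of positive slope, and let $g$ be a form on $\bb$ as in Lemma~\ref{lem:tangent}. Then $\bb$ is the only minimal prime of $R$ contained in $\pp_g$.
\end{lemma}

\begin{proof}
The ring $R_{\pp_g}$ has dimension at least $2$ by Theorem~\ref{thm:density}, and embedding dimension at most $2$. So it is regular, and in particular a domain.
\end{proof}

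\section{Fine Selmer groups over deformation rings}\label{sec:selmer}

Let $T_g\subset V_g$ be a stable lattice over the ring of integers $\OO'$ of a finite extension of $\K$. The fine Selmer group is the subgroup of $H^1(\Q_S/\Q(\mu_{p^\infty}),V_g/T_g)$ formed by the classes that are trivial at all places above $S$. Here $\Q_S$ is the maximal extension of $\Q$ unramified outside $S$.

For a finitely generated $A$-module $U$ with a continuous action of $G_S$, and a finite place $v\in S$, put
\[
\HH^2(U)=\Bigl(\varprojlim_n H^2\bigl(\Q_S/\Q(\mu_{p^n}),U(1)\bigr)\Bigr)^\eta,
\qquad
\HH^2_v(U)=\Bigl(\bigoplus_{v'\mid v}U_{G_{v'}}\Bigr)^\eta .
\]
The sum runs over the finitely many places $v'$ of $\Q(\mu_{p^\infty})$ above $v$, and $U_{G_{v'}}$ is the module of coinvariants under the decomposition group. The module $\HH^2(U)$ is finitely generated over $A[[\Gamma]]$, and $\HH^2_v(U)$ is finitely generated over $A$. Both functors are right exact, the first because the relevant $p$-cohomological dimension is at most two. They therefore commute with $\otimes_AB$ for every finite $A$-algebra $B$. Twisting $U$ by a character of $\Gamma$ changes only the action of $\Gamma$ on these modules.

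Poitou--Tate duality and local duality give an exact sequence
\begin{equation}\label{eq:PT}
0\longrightarrow Y(g)\longrightarrow\HH^2(T_g^*)\longrightarrow\bigoplus_{v}\HH^2_v(T_g^*).
\end{equation}
The last map has finite cokernel, because the irreducible representation $V_g$ has no invariants over $\Q(\mu_{p^\infty})$.

Let $\U$ be as in Lemma~\ref{lem:lattice}, and put $M=\HH^2(\U)$ and $M_v=\HH^2_v(\U)$. For an $A$-module $L$, write $L(x)=L\otimes_{A,x}\Qbar$. We call $x$ a \emph{classical point}, attached to $g$, if $\rho_x$ is the twist of $\rho_g$ by a character of $\Gamma$. For such a point, base change and \eqref{eq:PT} give
\begin{equation}\label{eq:lambda}
\lambda(g)=\dim M(x)-\sum_v\dim M_v(x).
\end{equation}

The next lemma is essentially the standard residual criterion; compare \cite{CoSu} and \cite[Theorem~7.1]{NOR}.

\begin{lemma}\label{lem:mu}
For any eigenform $g$, we have $\mu(g)=0$ if and only if $\HH^2(\bar\rho^*)$ is finite. This holds if $\bar\rho$ is reducible. When it holds, $M$ is finitely generated over $A$.
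\end{lemma}

\begin{proof}
By \eqref{eq:PT} and Nakayama's lemma, $\mu(g)=0$ if and only if $\HH^2$ of the reduction of $T_g^*$ is finite. If $\bar\rho$ is irreducible, this reduction is $\bar\rho^*$ with its scalars extended. If $\bar\rho$ is reducible, its constituents are characters. By the theorem of Ferrero and Washington \cite{FW}, $\HH^2$ of such a character is finite. Right exactness then shows that both conditions hold.

Finally, if $\HH^2(\bar\rho^*)$ is finite, then $M/\mm M=\HH^2(\U/\mm\U)$ is finite by Lemma~\ref{lem:lattice}(2). As $M$ is compact, it is finitely generated over $A$.
\end{proof}

\begin{lemma}\label{lem:localterms}
Let $x$ be a classical point attached to $g$. Then $\dim M_v(x)=\rank_AM_v$ for $v\ne p$. The same holds for $v=p$, unless $g$ has weight two and is special at $p$.
\end{lemma}

\begin{proof}
Recall that $\dim L(x)\ge\rank_AL$ for every finitely generated $L$. So equality passes from a module to its direct summands.

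Let $v=\ell\neq p$, with inertia group $I$. The quotient $G_{v'}/I$ has order prime to $p$, so $M_\ell$ is a direct summand of a finite sum of copies of $\U_I$. It suffices to treat $\U_I$. If $I$ acts through a finite group, then $\U_I[1/p]$ is a direct summand of $\U[1/p]$, and we conclude by Lemma~\ref{lem:lattice}(1).

Otherwise we apply Grothendieck's monodromy theorem, which is valid because $\operatorname{Aut}_A\U$ is virtually pro-$p$. It shows that $\U\otimes\operatorname{Frac}A$, restricted to the Weil group at $\ell$, has non-zero monodromy and is an extension of a character $\theta$ by $\theta(1)$. The character $\theta$ has finite order on $I$. It takes values in $A[1/p]$, since the trace is $(1+\ell^n)\theta$ on elements of degree $n$. Hence $\rho_x^*$ has constituents $\theta_x$ and $\theta_x(1)$ at $\ell$. By (P), its monodromy is non-zero too. Both spaces of coinvariants therefore have dimension $1$ if $\theta$ is unramified, and $0$ if it is not.

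Let $v=p$ and suppose that $M_p(x)\ne0$. Then $V_g|_{G_{\Q_p}}$ contains a character of $\Gal(\Q_p(\mu_{p^\infty})/\Q_p)$. Its Hodge--Tate weight is $0$ or $k-1$, so up to a character of finite order it is $1$ or $\chi_{\mathrm{cyc}}^{k-1}$. Its Frobenius weight is thus $0$ or $2k-2$. By (P), this forces $k=2$ and $g$ special at $p$. In all other cases $M_p(x)=0$, and so $\rank_A M_p=0$.
\end{proof}

\begin{proposition}\label{prop:generic}
Suppose that $\HH^2(\bar\rho^*)$ is finite, and put $\lambda(A)=\rank_AM-\sum_v\rank_AM_v$. There is a non-zero $d\in A$ such that, for every classical point $x$ attached to a form $g$:
\begin{enumerate}
\item $\lambda(g)\ge\lambda(A)$, unless $g$ has weight two and is special at $p$;
\item $\lambda(g)=\lambda(A)$ if $x(d)\ne0$.
\end{enumerate}
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:mu}, $M$ is finitely generated over $A$, so $\dim M(x)\ge\rank_AM$. Part (1) follows from \eqref{eq:lambda} and Lemma~\ref{lem:localterms}. For (2), choose $d\neq0$ such that $M[1/d]$ and all the $M_v[1/d]$ are free over $A[1/d]$.
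\end{proof}

\section{Variation of the $\mu$- and $\lambda$-invariants}\label{sec:variation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The assertions on $\mu$ are contained in Lemma~\ref{lem:mu}. Apply Proposition~\ref{prop:generic} to $A=R/\bb$, and put $\lambda(\bb)=\lambda(A)$. This gives (1).

By Lemma~\ref{lem:tangent}, the ring $A/dA$ has dimension at most $2$. By Theorem~\ref{thm:density}, $d$ vanishes at only finitely many eigenforms of level $\Gamma_1(Np)$ and slope in $(0,h]$. This gives (2). The last assertion is the case $h=\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
Take $A=\AAA$. A non-zero element of $\AAA$ vanishes at only finitely many $z_k$. So if $\mu(f_{k'})=0$, the result follows from Lemma~\ref{lem:mu} and Proposition~\ref{prop:generic}.

Suppose that $\mu(f_{k'})>0$. Then $\bar\rho$ is irreducible and $\U$ is free. The module $M_k=M/(z-z_k)M$ is $\HH^2$ of a lattice in $V_{f_k}^*$, and this lattice is unique up to scaling. By \eqref{eq:PT}, $M_k$ is torsion and has $\mu$-invariant $\mu(f_k)$.

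Write $\AAA[[\Gamma]]=\OO[[z,s]]$, and let $J$ be the initial Fitting ideal of $M$ over this ring. The characteristic series of $M_k$ is the greatest common divisor of the series $G(z_k,s)$ with $G\in J$. In particular $J\neq0$ and
\[
\mu(f_k)=\min_{G\in J}\mu\bigl(G(z_k,s)\bigr).
\]
We have $G(z_k,s)\equiv G(z_{k'},s)$ modulo $z_k-z_{k'}$. Hence $\mu(f_k)=\mu(f_{k'})$ when $v_p(z_k-z_{k'})>\mu(f_{k'})$.

Write $J=FJ_0$, where $J_0$ is contained in no prime of height one. Since $\mu(F(z_{k'},s))\le\mu(f_{k'})$, the same congruence shows that the Weierstrass degree of $F(z_k,s)$ is constant on our set of weights. This degree is the $\lambda$-invariant of $M_k$, unless $J_0\subset(z-z_k,P(s))$ for some irreducible distinguished polynomial $P$. In that case $(z-z_k,P(s))$ is a minimal prime over $J_0$. It does not contain $p$, so it determines $k$. This happens for only finitely many $k$.

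Finally, each $M_v$ is finitely generated over $\AAA$, so $\dim M_v(z_k)$ is constant outside a finite set. We conclude by \eqref{eq:lambda}.
\end{proof}

\section{An example}\label{sec:example}

Let $p=3$ and $\eta=1$. Let $E$ be the curve $y^2=x^3-34^2x$, of conductor $N=2^6\cdot17^2$. It has complex multiplication by $\Z[i]$, and $a_3(E)=0$. So $E[3]$ is irreducible under $G_{\Q_3}$. Let $f_2$ be the stabilization of its newform with $U_3$-eigenvalue $\sqrt{-3}$. Its slope is $1/2<1$ and $(\sqrt{-3})^2\neq3$, so a Coleman family passes through it \cite[Theorem~3.2]{NOR}.

At $2$ and $17$ the reduction is additive, with component group of order $4$. Hence $E(\Q_v)[3]=0$ for $v=2,3,17$. It follows that $H^2(\Q_v,E[3])=0$ for these $v$, and that $H^1(\Q_v,E[3])=0$ for $v=2,17$. For every lift of $E[3]$, the local terms in \eqref{eq:PT} therefore vanish, and $H^2(G_S,\cdot)$ consists of locally trivial classes. We write $H^1_0$ for the group of locally trivial classes in $H^1(G_S,\cdot)$.

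\begin{lemma}\label{lem:selmer}
The group $\Sel_3(E/\Q)$ has dimension at most $2$ over $\F_3$.
\end{lemma}

\begin{proof}
The curve $E$ is the twist by $17$ of $y^2=x^3-4x$. The newform $\phi$ of the latter has level $64$, and its Fourier coefficients are supported on $n\equiv1\pmod4$. The quotient of $L(\phi,1)$ by the real period is a power of $2$. Put
\[
\Psi(r)=\int_{i\infty}^{r/8}\phi\,d\tau\Big/\int_{i\infty}^{0}\phi\,d\tau .
\]
Translation by $1/4$ and the Fricke involution give
\[
\Psi(0)=1,\qquad\Psi(r+2)=i\,\Psi(r),\qquad\Psi(-1/r)=1-\Psi(r).
\]
These rules compute $\Psi$ at every fraction with even numerator and odd denominator, by the Euclidean algorithm with even quotients. By the twisting formula, the plus modular symbol of $E$ at $\pm a/9$ is, up to a $3$-adic unit independent of $a$,
\[
\sum_{\substack{c\bmod153\\ c\equiv a\ (9)}}\Bigl(\frac{c}{17}\Bigr)\operatorname{Re}\Psi\Bigl(\frac{8c}{153}\Bigr).
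\]
For $a=1$, the terms with $c=1,10,\dots,145$ are
\[
1,\,1,\,1,\,1,\,1,\,1,\,1,\,-1,\,1,\,1,\,1,\,1,\,1,\,-1,\,3,\,0,\,3,
\]
with sum $16$. For $a=2$ and $a=4$, the same computation gives $-8$ and $-8$. The Mazur--Tate element of $E$ in $\Z_3[\Gamma/\Gamma^3]$ is thus a unit times $(\gamma-1)^2$, where $\gamma$ generates $\Gamma$.

One of Pollack's two signed $3$-adic $L$-functions is congruent, up to a unit, to this element modulo $\gamma^3-1$ \cite[Proposition~6.18]{Pol}. It therefore has $\mu=0$ and $\lambda=2$. By Pollack and Rubin \cite[Theorem~7.3]{PoRu}, it generates the characteristic ideal of the corresponding dual signed Selmer group over the cyclotomic $\Z_3$-extension. That module has no non-zero finite submodule \cite[Theorem~1.1]{Kim}, so it is isomorphic to $\Z_3^2$. Since $E$ has no $3$-torsion over this extension, $\Sel_3(E/\Q)$ injects into the $3$-torsion of the signed Selmer group.
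\end{proof}

Let $\xi$ generate $\operatorname{Hom}(\Gamma,\F_3)\subset H^1(G_S,\F_3)$.

\begin{lemma}\label{lem:height}
The groups $H^1(G_S,E[3])$ and $H^2(G_S,E[3])$ have dimensions $2$ and $1$. The subgroup $H^1_0(E[3])$ is a line, spanned by a class $\bar y$ with $\xi\cup\bar y\ne0$. Moreover $E(\Q)$ has rank at least $2$.
\end{lemma}

\begin{proof}
We recall the formula for the cyclotomic height on the fine Mordell--Weil group, due to Perrin-Riou \cite{PR} and made explicit by Wuthrich \cite{Wut}; see \cite[\S11.3]{Nek} for its description as a cup product. Let $\sigma$ be Bernardi's sigma function. There is a quadratic form $\hat h$ on $E(\Q)\otimes\Z_3$ such that $\hat h(Q)=\log_3(\sigma(Q)/d)$ whenever $Q=(a/d^2,b/d^3)$ lies in the formal group at $3$ and has non-singular reduction everywhere. If $y\in E(\Q)\otimes\Z_3$ has formal logarithm zero, then the Poitou--Tate pairing of $\log_3\chi_{\mathrm{cyc}}\cup y$ with $y$ equals $\hat h(y)$, up to sign and a power of $2$.

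Take $P=2\cdot(162,2016)$ and $P'=2\cdot(-2,48)$. Then
\[
x(P)=(3425/504)^2,\qquad x(P')=(145/12)^2 .
\]
Both points lie in the formal group at $3$ and have non-singular reduction everywhere. So $\hat h$ takes values in $3\Z_3$ on their span. Their formal logarithms have valuations $2$ and $1$. Thus $P'\notin3E(\Q_3)$, and $y=P-3cP'$ has logarithm zero for some $c\in\Z_3$.

Write $P=(a/d^2,b/d^3)$, so that $9\mid d$ and $a=3425^2$. Then $\sigma(P)/d\equiv-a/b$ and $b^2\equiv a^3$ modulo $9$. Therefore
\[
\hat h(y)\equiv\hat h(P)\equiv-\tfrac12\log_3a=-\log_33425\pmod 9 .
\]
As $3425\equiv5\not\equiv\pm1\pmod9$, the number $\hat h(y)/3$ is a unit. The character $\frac13\log_3\chi_{\mathrm{cyc}}$ reduces to $\pm\xi$. So the reduction $\bar y\in H^1_0(E[3])$ of $y$ satisfies $\xi\cup\bar y\neq0$, and in particular $\bar y\ne0$. It follows that $P$ and $P'$ are independent modulo $3$.

The group $H^1_0(E[3])$ is contained in $\Sel_3(E/\Q)$ and does not contain the class of $P'$. By Lemma~\ref{lem:selmer}, it is a line. By duality $H^2(G_S,E[3])$ is a line as well, and the global Euler characteristic formula gives the dimension of $H^1$.
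\end{proof}

\begin{lemma}\label{lem:dichotomy}
Let $g$ be an eigenform of weight two and trivial character with residual representation $E[3]$. If $H^2(G_S,V_g)=0$, then $Y(g)$ is finite. Otherwise $Y(g)\cong\OO'$.
\end{lemma}

\begin{proof}
Put $T=T_g\cong T_g^*(1)$ and $\Lambda=\OO'[[\Gamma]]=\OO'[[s]]$. The cohomology of $G_S$ with values in the cyclotomic deformation of $T$ is computed by a perfect complex of $\Lambda$-modules, compatibly with base change. By Lemma~\ref{lem:height}, a minimal model is
\[
\Lambda e_1\oplus\Lambda e_2\longrightarrow\Lambda,\qquad e_i\longmapsto F_i,
\]
placed in degrees $1$ and $2$. Its cokernel is $Y(g)$. Choose $e_1$ lifting $\bar y$. Modulo the uniformizer, the coefficient of $s$ in $F_1$ is given by the Bockstein $\xi\cup\bar y$, so it is non-zero. By Weierstrass preparation and division, we may change the basis so that $F_1=s-s_0$ and $F_2=c$, with $s_0,c$ in the maximal ideal of $\OO'$. Then $Y(g)\cong\OO'/c$. If $c\ne0$, this module is finite and $H^2(G_S,V_g)=0$.

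Suppose that $c=0$. It remains to show that $s_0=0$, since then $H^2(G_S,V_g)\ne0$. For $b$ in the maximal ideal of $\OO'$, let $T_b\subset V_b$ be the twist of $T\subset V_g$ at $s=b$. The element $e_2$ gives a class in $H^1(G_S,T_b)$ whose reduction is not a multiple of $\bar y$. So its restriction to $\Q_3$ is non-zero. The module $H^1(\Q_3,T_b)$ is torsion-free, so this restriction remains non-zero in $H^1(\Q_3,V_b)$. For $b\ne s_0$, the class $e_2$ spans $H^1(G_S,V_b)$, and therefore $H^1_0(V_b)=0$.

On the other hand $H^2(G_S,V_{s_0})\ne0$. By duality, $H^1_0(V_b)\ne0$ for the $b$ with $(1+b)(1+s_0)=1$. Hence $(1+s_0)^2=1$, and $s_0=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:example}]
As $E(\Q)$ has rank at least $2$, the Euler characteristic formula gives $H^2(G_S,V_3E)\ne0$. By Lemma~\ref{lem:dichotomy}, $\mu(f_2)=0$ and $\lambda(f_2)=1$. By Lemma~\ref{lem:mu}, $\mu(f_k)=0$ for all $k$. Let $\bb$ be the branch of the family.

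Let $\psi$ be the Hecke character of $E$, and let $\Gamma^-$ be the Galois group of the anticyclotomic $\Z_3$-extension of $\Q(i)$. For a character $\nu$ of $\Gamma^-$ of finite order, let $g_\nu$ be the newform attached to $\psi\nu$. It has weight two and trivial character, and it is not special at $3$.

Inducing the universal anticyclotomic twist of $\psi$, and normalizing, gives a map $R\to\OO[[\Gamma^-]]$. Its kernel is a prime contained in $\pp_{f_2}$ and in every $\pp_{g_\nu}$. Since $\Q(i)\not\subset\Q(\mu_{3^\infty})$, Lemma~\ref{lem:unique} applies to $f_2$ and shows that this kernel contains $\bb$. So every $g_\nu$ lies on $\bb$.

The root number of $\psi\nu$ alternates with the exponent of the conductor of $\nu$ \cite{Gre}. By Rohrlich \cite{Roh}, $L(\psi\nu,1)\ne0$ for all but finitely many $\nu$ with root number $+1$. Choose such a $\nu$. By \cite[Theorem~14.2]{Kato}, the Bloch--Kato Selmer group of $V_{g_\nu}$ vanishes. Hence $H^1_0(V_{g_\nu})=0$, and $H^2(G_S,V_{g_\nu})=0$ by duality. Lemma~\ref{lem:dichotomy} gives $\lambda(g_\nu)=0$.

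By Theorem~\ref{thm:main}, $\lambda(f_k)=\lambda(\bb)\le\lambda(g_\nu)=0$ for all but finitely many $k$. Together with $\mu(f_k)=0$, this says that $Y(f_k)$ is finite for these $k$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{CS} F.~Calegari and N.~T.~Sardari, \emph{Vanishing Fourier coefficients of Hecke eigenforms}, Math. Ann. 381 (2021).

\bibitem{Car} H.~Carayol, \emph{Sur les repr\'esentations $\ell$-adiques associ\'ees aux formes modulaires de Hilbert}, Ann. Sci. \'Ec. Norm. Sup. 19 (1986).

\bibitem{Che} G.~Chenevier, \emph{The $p$-adic analytic space of pseudocharacters of a profinite group and pseudorepresentations over arbitrary rings}, LMS Lecture Note Ser. 414 (2014).

\bibitem{CoSu} J.~Coates and R.~Sujatha, \emph{Fine Selmer groups of elliptic curves over $p$-adic Lie extensions}, Math. Ann. 331 (2005).

\bibitem{Col} R.~Coleman, \emph{$p$-adic Banach spaces and families of modular forms}, Invent. Math. 127 (1997).

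\bibitem{CM} R.~Coleman and B.~Mazur, \emph{The eigencurve}, LMS Lecture Note Ser. 254 (1998).

\bibitem{DY} H.~Diao and Z.~Yao, \emph{The halo conjecture for $\mathrm{GL}_2$}, arXiv:2302.07987.

\bibitem{EPW} M.~Emerton, R.~Pollack and T.~Weston, \emph{Variation of Iwasawa invariants in Hida families}, Invent. Math. 163 (2006).

\bibitem{FW} B.~Ferrero and L.~Washington, \emph{The Iwasawa invariant $\mu_p$ vanishes for abelian number fields}, Ann. of Math. 109 (1979).

\bibitem{GM} F.~Gouv\^ea and B.~Mazur, \emph{On the density of modular representations}, AMS/IP Stud. Adv. Math. 7 (1998).

\bibitem{Gre} R.~Greenberg, \emph{On the Birch and Swinnerton-Dyer conjecture}, Invent. Math. 72 (1983).

\bibitem{HN} S.~Hattori and J.~Newton, \emph{Irreducible components of the eigencurve of finite degree are finite over the weight space}, J. reine angew. Math. 763 (2020).

\bibitem{JS} S.~Jha and R.~Sujatha, \emph{On the Hida deformations of fine Selmer groups}, J. Algebra 338 (2011).

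\bibitem{Kato} K.~Kato, \emph{$p$-adic Hodge theory and values of zeta functions of modular forms}, Ast\'erisque 295 (2004).

\bibitem{Kim} B.~D.~Kim, \emph{The plus/minus Selmer groups for supersingular primes}, J. Aust. Math. Soc. 95 (2013).

\bibitem{Kis} M.~Kisin, \emph{Overconvergent modular forms and the Fontaine--Mazur conjecture}, Invent. Math. 153 (2003).

\bibitem{KM} S.~Kleine and K.~M\"uller, \emph{Fine Selmer groups of congruent $p$-adic Galois representations}, arXiv:2105.06946.

\bibitem{LWX} R.~Liu, D.~Wan and L.~Xiao, \emph{The eigencurve over the boundary of weight space}, Duke Math. J. 166 (2017).

\bibitem{Nek} J.~Nekov\'a\v{r}, \emph{Selmer complexes}, Ast\'erisque 310 (2006).

\bibitem{NT} J.~Newton and J.~Thorne, \emph{Adjoint Selmer groups of automorphic Galois representations of unitary type}, J. Eur. Math. Soc. 25 (2023).

\bibitem{NOR} F.~A.~E.~Nuccio, T.~Ochiai and J.~Ray, \emph{A formal model of Coleman families and applications to Iwasawa invariants}, arXiv:2303.14940.

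\bibitem{PR} B.~Perrin-Riou, \emph{Th\'eorie d'Iwasawa et hauteurs $p$-adiques}, Invent. Math. 109 (1992).

\bibitem{Pol} R.~Pollack, \emph{On the $p$-adic $L$-function of a modular form at a supersingular prime}, Duke Math. J. 118 (2003).

\bibitem{PoRu} R.~Pollack and K.~Rubin, \emph{The main conjecture for CM elliptic curves at supersingular primes}, Ann. of Math. 159 (2004).

\bibitem{Roh} D.~Rohrlich, \emph{On $L$-functions of elliptic curves and anticyclotomic towers}, Invent. Math. 75 (1984).

\bibitem{Sai} T.~Saito, \emph{Modular forms and $p$-adic Hodge theory}, Invent. Math. 129 (1997).

\bibitem{Sen} S.~Sen, \emph{The analytic variation of $p$-adic Hodge structure}, Ann. of Math. 127 (1988).

\bibitem{Wil} A.~Wiles, \emph{On ordinary $\lambda$-adic representations associated to modular forms}, Invent. Math. 94 (1988).

\bibitem{Wut} C.~Wuthrich, \emph{Iwasawa theory of the fine Selmer group}, J. Algebraic Geom. 16 (2007).

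\bibitem{G26} \emph{On Greenberg's conjecture for elliptic curves}, preprint, arXiv:2612.29268.

\end{thebibliography}

\end{document}
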